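\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\m}{\odot}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\qNE}{\mathrm{NE}}
\newcommand{\qNW}{\mathrm{NW}}
\newcommand{\qSE}{\mathrm{SE}}
\newcommand{\qSW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\title{The Splittable Principal Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is \emph{splittable} if it has finitely many proper
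subclasses such that each of its members can be partitioned into subsequences,
one from each subclass. Jel\'inek and Valtr proved that the class $\Av(\sigma)$
of $\sigma$-avoiding permutations is unsplittable if $\sigma$ is simple, and
splittable if $\sigma$ is a direct sum of order at least four. They asked what
happens for the other patterns.

We complete the classification: $\Av(\sigma)$ is unsplittable if and only if
$\sigma$ is simple or is one of 132, 213, 231 and 312. Hence the probability
that a random pattern of order $n$ defines a splittable class tends to
$1-e^{-2}$, which answers a second question of the same authors.

In each of the new cases, we construct a $\sigma$-avoiding pattern $\tau$, at
most twice as long as $\sigma$, such that every $\sigma$-avoiding permutation is
merged from a bounded number of $\tau$-avoiding ones. The splitting comes from a
proper coloring of a triangle-free graph of bounded twin-width.
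\end{abstract}

\section{Introduction}

One way to study a complicated class of permutations is to color the elements of
its members so that each color forms a permutation from a smaller class.
Claesson, Jel\'inek and Steingr\'imsson~\cite{cjs} used such a coloring to bound
the number of 1324-avoiding permutations. Jel\'inek and Valtr~\cite{jv} then
began a general study of the classes for which this can be done with a bounded
number of colors, and called these classes \emph{splittable}. For an
unsplittable class, on the contrary, a vertex Ramsey theorem holds: for each
member $\tau$ and each number of colors, some member of the class has a
monochromatic copy of $\tau$ in every coloring.

The main results of~\cite{jv} concern the classes $\Av(\sigma)$ defined by one
forbidden pattern. Such a class is unsplittable when $\sigma$ is simple, and it
is splittable when $\sigma$ is a direct or skew sum of order at least four. This
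leaves the patterns that are neither simple nor sums, such as 23514. They make
up a proportion of all patterns that tends to $1-e^{-2}$, whereas the sums make
up a proportion that tends to zero. Problems 1 and 2 of~\cite{jv} ask for the
full classification, and for the probability that a random pattern defines a
splittable class.

Later work has gone in other directions. Albert and Jel\'inek~\cite{aj}
characterized the unsplittable classes of separable permutations. Jel\'inek and
Opler~\cite{jo} showed that $\Av(1423,1342)$ is splittable although it is
1-amalgamable, and Zhang~\cite{zhang} compared splittability with
composability. To our knowledge, the two problems have remained open.

In this paper we solve both of them. We show that $\Av(\sigma)$ is splittable
for every pattern $\sigma$ left undecided in~\cite{jv}. It follows that, for
$\sigma$ of order at least four, \emph{the class $\Av(\sigma)$ is unsplittable
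if and only if $\sigma$ is simple} (Theorem~\ref{thm-main}). If $\sigma$ has
order $n$, the parts of our splitting avoid an explicit pattern of order at
most $2n$. We also show that this bound cannot in general be lowered below~$n$.

The proof has two ingredients. The first is a $\sigma$-avoiding permutation,
called a trap, with two marked points. In any $\sigma$-avoiding permutation, the
pairs that occur as the marked points of a copy of the trap form a triangle-free
graph. The second ingredient is that these graphs have bounded chromatic number,
which follows from known theorems on twin-width. A proper coloring then leaves no
monochromatic copy of the trap.

Both ingredients have precedents. Jel\'inek and Valtr related splittings to
Gy\'arf\'as's theorem~\cite{gyar} that circle graphs of bounded clique size have
bounded chromatic number. Permutations that restrict where new points can be
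inserted appear in \cite[Section~3.2]{jv}, and in the work of Albert, Atkinson,
Homberger and Pantone~\cite{aahp} on deflatability.

\subsection{Basic notions}\label{ssec-basics}

\subsubsection*{Point sets and containment}
By a \emph{point set} we mean a finite subset of the plane in which no two
points share a coordinate. Two point sets are \emph{order-isomorphic} if some
bijection between them preserves the left-to-right order and the bottom-to-top
order. We identify a permutation $\pi$ with any point set order-isomorphic to
$\{(i,\pi(i))\}$, and its \emph{order} $|\pi|$ is the number of its points. An
\emph{embedding} of $T$ into $P$ is an order-isomorphism from $T$ onto a subset
of $P$, and this subset is a \emph{copy} of~$T$. We say that $P$ \emph{contains}
$T$ if there is such an embedding, and that $P$ \emph{avoids} $T$ otherwise. A
\emph{permutation class} is a set of permutations closed downwards under
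containment. Its \emph{basis} consists of the minimal permutations outside it.
The classes $\Av(\sigma)$ are called \emph{principal}.

A \emph{box} is a product of two closed bounded intervals of the real line, and
$\bx(S)$ is the smallest box that includes the set~$S$. Every embedding extends
to a map of the plane of the form $(x,y)\mapsto(f(x),g(y))$, where $f$ and $g$
are increasing bijections of the real line. Such a map takes boxes to boxes.

The eight symmetries of the square act on point sets, and they preserve
containment. We refer to them simply as \emph{symmetries}.

\subsubsection*{Sums and intervals}
The \emph{direct sum} $\alpha\oplus\beta$ consists of a copy of $\alpha$ and a
copy of $\beta$ lying above it and to its right. In the \emph{skew sum}
$\alpha\ominus\beta$, the copy of $\beta$ lies below and to the right. A
permutation is \emph{sum-decomposable} or \emph{skew-decomposable} if it is a
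direct sum or a skew sum, respectively, of two nonempty permutations.

A nonempty set $I\subseteq\sigma$ is an \emph{interval} of $\sigma$ if each
point of $\sigma\setminus I$ lies strictly to the left or to the right of
$\bx(I)$, and also strictly above or below it. The set $\sigma\setminus I$ then
falls into four \emph{quadrants} $\qNE$, $\qNW$, $\qSE$ and $\qSW$, named by
their compass direction from~$I$. We write $\sigma/I$ for the permutation
obtained by contracting $I$ to a single point. The reverse operation, which
replaces a point by an interval order-isomorphic to a given permutation, is
called \emph{inflating} that point. An interval $I$ is \emph{proper} if
$2\le|I|<|\sigma|$, and $\sigma$ is \emph{simple} if it has no proper interval.
In particular, 12 and 21 are simple.

\subsubsection*{Splittings}
For classes $P_1,\dotsc,P_K$, let $P_1\m\dotsb\m P_K$ be the class of
permutations whose points can be colored by $1,\dotsc,K$ so that the points of
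color $i$ form a (possibly empty) member of~$P_i$. If a class $C$ is included in
$P_1\m\dotsb\m P_K$, we call $\{P_1,\dotsc,P_K\}$ a \emph{splitting} of $C$ with
\emph{parts}~$P_i$. The class $C$ is \emph{splittable} if it has a splitting in
which no part includes~$C$. It is equivalent to require that $C\subseteq A\m B$
for two proper subclasses $A$ and $B$ of~$C$ \cite{jv}. Splittability is
preserved by symmetries.

We use the following results, numbered as in the arXiv version of~\cite{jv}.

\begin{fact}[{\cite[Corollary 2.5, Proposition 2.7, Theorem 3.1]{jv}}]
\label{fac-jv}
If $\sigma$ is simple or $\sigma=132$, then $\Av(\sigma)$ is unsplittable. If
$\sigma$ is sum-decomposable and is not one of 12, 132 and 213, then
$\Av(\sigma)$ is splittable.
\end{fact}

\subsection{Twin-width and chromatic number}\label{ssec-tww}

Twin-width was introduced by Bonnet, Kim, Thomass\'e and
Watrigant~\cite{tww1}, extending a width parameter for permutations due to
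Guillemot and Marx~\cite{gm}. Two disjoint sets of vertices of a graph are
\emph{homogeneous} if all the possible edges between them are present, or none
is. A graph has \emph{twin-width} at most $d$ if one can pass from the partition
of its vertices into singletons to the partition with one part, uniting two
parts at a time, so that at every stage each part fails to be homogeneous with
at most $d$ other parts. We will only need this notion through the two facts
below.

Regard a permutation $P$ as a set with two linear orders, the horizontal one and
the vertical one. For a first-order formula $\varphi(u,v)$ in the language of
these two orders, let $H_\varphi(P)$ be the graph on $P$ in which distinct
points $u$ and $v$ are adjacent if $\varphi(u,v)$ or $\varphi(v,u)$ holds
in~$P$.

\begin{fact}[{\cite[Section 6.1 and Theorem 8.1]{tww1}}]\label{fac-fo}
For every permutation $\sigma$ and every first-order formula $\varphi(u,v)$,
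there is a constant $d$ such that $H_\varphi(P)$ has twin-width at most $d$ for
all $P\in\Av(\sigma)$.
\end{fact}

This combines two theorems: the permutations avoiding a fixed pattern have
bounded twin-width, and first-order interpretations preserve bounded twin-width.
The combined statement is also one direction of the main theorem
of~\cite{twperm}.

\begin{fact}[Bonnet, Geniet, Kim, Thomass\'e and Watrigant~\cite{tww3}]
\label{fac-chi}
Every triangle-free graph of twin-width at most $d$ has a proper coloring with
$d+2$ colors.
\end{fact}

In Section~\ref{sec-traps} we define traps and show that a trap yields a
splitting. In Section~\ref{sec-split} we construct the traps and deduce the
classification. The construction is elementary, and does not use twin-width.

\section{Traps and triangle-free graphs}\label{sec-traps}

Let $I$ be an interval of $\sigma$ with $|I|\ge2$. If a $\sigma$-avoiding
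permutation has a copy of $\sigma\setminus I$, then the place where $I$ would
belong cannot hold a copy of~$I$. We give a name to this situation.

\begin{definition}
A point set $G$ is a \emph{$(\sigma,I)$-guard} of a box $B$ if the following
holds.
\begin{itemize}
\item Each point of $G$ lies strictly to the left or to the right of $B$, and
strictly above or below~$B$.
\item For $q\in B$, the set $G\cup\{q\}$ is order-isomorphic to $\sigma/I$, with
$q$ corresponding to the contracted point.
\end{itemize}
\end{definition}

By the first condition, the second does not depend on the choice of~$q$. A copy
of $I$ inside $B$ forms a copy of $\sigma$ together with $G$, so we have the
following.

\begin{observation}\label{obs-guard}
If $P$ avoids $\sigma$ and some subset of $P$ is a $(\sigma,I)$-guard of a box
$B$, then $P\cap B$ avoids~$I$.
\end{observation}

A trap has a copy of $I$ in a box that is covered by two guarded boxes.

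\begin{definition}\label{def-trap}
A \emph{trap} for the pair $(\sigma,I)$ is a $\sigma$-avoiding point set $T$,
together with two points $p,r\in T$ and two boxes $B_1$ and $B_2$, such that
\begin{itemize}
\item[(T1)] $T\cap\bx(\{p,r\})$ contains a copy of $I$,
\item[(T2)] $\bx(\{p,r\})\subseteq B_1\cup B_2$, and
\item[(T3)] for $i=1,2$, some set $G_i\subseteq T$ is a $(\sigma,I)$-guard
of~$B_i$.
\end{itemize}
\end{definition}

The guards $G_1$ and $G_2$ need not be disjoint. Any symmetry takes a trap for
$(\sigma,I)$ to a trap for the image of $(\sigma,I)$.

\begin{proposition}\label{pro-trap}
If $T$ is a trap for $(\sigma,I)$, then $\Av(\sigma)$ has a splitting into
finitely many parts, all equal to $\Av(T)$. In particular, $\Av(\sigma)$ is
splittable.
\end{proposition}
\begin{proof}
For $P\in\Av(\sigma)$, let $H(P)$ be the graph on $P$ in which $u$ and $v$ are
adjacent if some embedding of $T$ into $P$ maps $\{p,r\}$ onto $\{u,v\}$.

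We claim that $H(P)$ is triangle-free. Suppose that $u$, $v$ and $w$, listed
from left to right, form a triangle. Every edge is order-isomorphic to
$\{p,r\}$, so the three points form a monotone sequence, and
$v\in\bx(\{u,w\})$. Take an embedding of $T$ that maps $\{p,r\}$ onto
$\{u,w\}$, and extend it to the plane as in Subsection~\ref{ssec-basics}. Let
$B_1'$ and $B_2'$ be the images of $B_1$ and~$B_2$. By (T3) and
Observation~\ref{obs-guard}, both $P\cap B_1'$ and $P\cap B_2'$ avoid~$I$.

By (T2), the points $u$, $v$ and $w$ all lie in $B_1'\cup B_2'$. Two of them
therefore lie in the same box $B_i'$, and so does the box that they span. But
these two points are adjacent in $H(P)$, so by (T1) the box that they span holds
a copy of $I$ in~$P$. This is a contradiction, and the claim follows.

We have $H(P)=H_\varphi(P)$, where $\varphi(u,v)$ says that there are $|T|$
points ordered in both directions as the points of $T$, with $u$ in the role of
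$p$ and $v$ in the role of~$r$. This is a first-order formula that depends only
on the trap. By Facts~\ref{fac-fo} and~\ref{fac-chi}, there is a constant $K$
such that $H(P)$ has a proper $K$-coloring for every $P\in\Av(\sigma)$. Every
copy of $T$ in $P$ includes an edge of $H(P)$, so each color class avoids~$T$.
This gives the splitting. Since $T$ belongs to $\Av(\sigma)$ but not to
$\Av(T)$, no part includes $\Av(\sigma)$.
\end{proof}

\section{Splittable classes and non-simple patterns}\label{sec-split}

We can now state the classification.

\begin{theorem}\label{thm-main}
Let $\sigma$ be a permutation of order at least two. The class $\Av(\sigma)$ is
unsplittable if and only if $\sigma$ is simple or
$\sigma\in\{132,213,231,312\}$.
\end{theorem}

Fact~\ref{fac-jv} and its symmetric versions prove Theorem~\ref{thm-main} when
$\sigma$ is simple, sum-decomposable or skew-decomposable. All the other
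patterns are covered by the next theorem.

\begin{theorem}\label{thm-new}
Let $\sigma$ be a permutation of order $n$ that is not simple, not
sum-decomposable and not skew-decomposable. Then there is a $\sigma$-avoiding
permutation $\tau$ of order at most $2n$ such that $\Av(\sigma)$ has a splitting
into finitely many parts, all equal to $\Av(\tau)$. In particular, $\Av(\sigma)$
is splittable.
\end{theorem}

We prove Theorem~\ref{thm-new} in Subsection~\ref{ssec-proof}. We derive two
consequences in Subsection~\ref{ssec-cons}, and discuss the order of $\tau$ in
Subsection~\ref{ssec-lower}.

\subsection{Proof of Theorem~\ref{thm-new}}\label{ssec-proof}

The difficulty in building a trap is to keep it $\sigma$-avoiding, when it has
to include two interlaced copies of $\sigma\setminus I$ as well as a copy
of~$I$. We first do this for a part of $\sigma$ that lies near $I$ and has a
very restricted shape. We then restore the other points of $\sigma$ one at a
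time.

\begin{definition}
Let $I$ be an interval of a permutation $\rho$. The pair $(\rho,I)$ is
\begin{itemize}
\item \emph{of the first kind} if $\rho=(\iota\oplus1)\ominus1$, where
$|\iota|\ge2$ and $\iota\neq21$, and $I$ consists of the first $|\iota|$ points
of~$\rho$;
\item \emph{of the second kind} if $\rho=(21\oplus\lambda)\ominus1$, where
$\lambda=1\ominus(1\oplus\eps)$ for a possibly empty permutation $\eps$, and $I$
consists of the first two points of~$\rho$.
\end{itemize}
A pair is \emph{elementary} if some symmetry takes it to a pair of one of these
two kinds.
\end{definition}

The proof rests on three lemmas.

\begin{lemma}\label{lem-find}
Suppose that $\sigma$ is neither sum-decomposable nor skew-decomposable, and let
$I$ be an inclusion-maximal proper interval of~$\sigma$. Then there is a box
$Q\supseteq I$ such that $(\sigma\cap Q,I)$ is elementary.
\end{lemma}

\begin{lemma}\label{lem-base}
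Every elementary pair $(\rho,I)$ has a trap with at most $2|\rho|$ points.
\end{lemma}

\begin{lemma}\label{lem-extend}
Let $I$ be an interval of $\sigma$ with $|I|\ge2$, and let $Q\supseteq I$ be a
box. If $(\sigma\cap Q,I)$ has a trap with $t$ points, then $(\sigma,I)$ has a
trap with $t+2|\sigma\setminus Q|$ points.
\end{lemma}

Theorem~\ref{thm-new} follows directly from them. As $\sigma$ is not simple, it
has a maximal proper interval~$I$. Take the box $Q$ from Lemma~\ref{lem-find}.
By Lemmas~\ref{lem-base} and~\ref{lem-extend}, the pair $(\sigma,I)$ has a trap
$\tau$ with at most $2|\sigma\cap Q|+2|\sigma\setminus Q|=2n$ points, and
Proposition~\ref{pro-trap} gives the splitting. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lem-find}]
Consider the four quadrants of~$I$. The set $\qNE\cup\qSW$ is nonempty, since
otherwise $\sigma$ would be skew-decomposable. Likewise, $\qNW\cup\qSE$ is
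nonempty, since $\sigma$ is not sum-decomposable. Hence there are two adjacent
quadrants that are both nonempty.

Suppose first that $|I|\ge3$. Choose points $a$ and $b$ in adjacent quadrants so
that $Q=\bx(I\cup\{a,b\})$ is inclusion-minimal. After applying a symmetry, we
may assume that $a\in\qNE$, that $b\in\qSE$, and that $a$ is to the left of~$b$.
Suppose that $Q$ holds a point $c$ of $\sigma$ outside $I\cup\{a,b\}$. Then
either $c\in\qNE$ and $c$ is lower than $a$, or $c\in\qSE$ and $c$ is higher
than~$b$. Replacing $a$ or $b$, respectively, by $c$ gives a smaller box, which
is impossible. So $\sigma\cap Q=I\cup\{a,b\}$, and $(\sigma\cap Q,I)$ is of the
first kind.

From now on, suppose that $|I|=2$. After a reflection, we may assume that $I$ is
decreasing. After a rotation by $180^\circ$ if necessary, we may also assume
that $\qNE$ is nonempty. Let $z$ be the lowest point of $\qNE$, and let $w$ be
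its leftmost point. The reflection in the line $y=x$ preserves both of our
assumptions. It exchanges $\qSE$ with $\qNW$, and it exchanges the roles of $z$
and~$w$.

Suppose that some point of $\qSE$ is to the left of~$z$. Let $b$ be the highest
such point, and put $Q=\bx(I\cup\{b,z\})$. By the choice of $z$ and $b$, we have
$\sigma\cap Q=I\cup\{b,z\}$, which is a copy of 3214. A reflection in a
horizontal line takes $(\sigma\cap Q,I)$ to the pair of the first kind with
$\iota=12$. By the diagonal symmetry, we are also done if some point of $\qNW$
is below~$w$.

We may therefore assume that
\begin{equation}\label{eq-far}
\text{all of $\qSE$ is to the right of $z$, and all of $\qNW$ is above $w$.}
\end{equation}
If $z=w$, then by \eqref{eq-far} no point of $\sigma$ lies horizontally or
vertically between $I$ and $z$, so $I\cup\{z\}$ is an interval. It is proper,
because $\qNW\cup\qSE$ is nonempty, and this contradicts the maximality of~$I$.
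Thus $z\ne w$.

The diagonal reflection preserves \eqref{eq-far}, so we may assume that $\qSE$
is nonempty. Let $b$ be the leftmost point of~$\qSE$. Let $s$ be the lowest
among the points of $\qNE$ to the left of $z$; there is such a point, since
$w\ne z$. Put $Q=\bx(I\cup\{s,b\})$. The point $z$ lies in $Q$, and $b$ is the
only point of $\qSE$ in~$Q$. Let $E$ be the set of the points of $\qNE\cap Q$
other than $s$ and~$z$. These points are below $s$, so by the choice of $s$ they
are to the right of~$z$. They are also above $z$ and to the left of~$b$. Hence
$\{s,z\}\cup E$ is a copy of $1\ominus(1\oplus E)$, and $(\sigma\cap Q,I)$ is of
the second kind.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.5]
\begin{scope}
\fill[black!10] (1,2) rectangle (4,4.5);
\fill[black!22] (1,4.5) rectangle (4,7);
\draw (0,0) rectangle (9.3,9);
\draw[dashed] (0,4.5) -- (9.3,4.5);
\foreach \x/\y in {1/7,2/3,3/6,4/2,5/5,6/1,7/8,8/4}
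  \fill (\x,\y) circle (0.14);
\node[above] at (1,7) {$p$};
\node[below] at (4,2) {$r$};
\node[above] at (5,5) {$a_1$};
\node[right] at (6,1) {$b_1$};
\node[right] at (7,8) {$a_2$};
\node[below] at (8,4) {$b_2$};
\end{scope}
\begin{scope}[shift={(12,0.5)}]
\fill[black!10] (1,2) rectangle (2,3.5);
\fill[black!22] (1,3.5) rectangle (2,5);
\draw (0,0) rectangle (8.3,8);
\draw[dashed] (0,3.5) -- (8.3,3.5);
\foreach \x/\y in {1/5,2/2,3/7,4/4,5/1,6/6,7/3}
  \fill (\x,\y) circle (0.14);
\node[above] at (1,5) {$p$};
\node[below] at (2,2) {$r$};
\node[right] at (3,7) {$s$};
\node[above] at (4,4) {$z_1$};
\node[right] at (5,1) {$b_1$};
\node[right] at (6,6) {$z_2$};
\node[below] at (7,3) {$b_2$};
\end{scope}
\end{tikzpicture}
\caption{The traps of Lemma~\ref{lem-base} for $\rho=2341$ (first kind, left)
and for $\rho=32541$ (second kind, right). The lower shaded box is $B_1$ and the
upper one is~$B_2$.}\label{fig-traps}
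\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem-base}]
By symmetry, it is enough to treat the two kinds of pairs. Both constructions
are shown in Figure~\ref{fig-traps}.

\smallskip
\emph{The first kind.} Let $\rho=(\iota\oplus1)\ominus1$, and put $k=|\iota|$.
We begin with a point set $Z$ of at most $k+2$ points, divided by a horizontal
line into a nonempty lower part $Z_1$ and a nonempty upper part $Z_2$, with
these properties:
\begin{itemize}
\item[(a)] the leftmost point $p$ of $Z$ is its highest point, and the rightmost
point $r$ of $Z$ is its lowest point;
\item[(b)] $Z$ contains $\iota$ and avoids $\iota\oplus1$;
\item[(c)] both $Z_1$ and $Z_2\ominus1$ avoid $\iota$.
\end{itemize}
If $\iota$ is decreasing, then $k\ge3$, and we take $Z=\iota$ and $Z_2=\{p\}$.
Properties (b) and (c) follow by counting points. If $\iota$ is not decreasing,
we take $Z=1\ominus\iota\ominus1$, and we draw the line so that it separates the
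two points of some increasing pair. Then $Z$ has as many increasing pairs as
$\iota$, while $\iota\oplus1$ has more, and each of $Z_1$ and $Z_2\ominus1$ has
fewer. This gives (b) and~(c).

Form $T$ by adding four points to the right of $Z$, so that the two orders of
$T$ are
\begin{align*}
\text{from left to right:}&\quad Z,\ a_1,\ b_1,\ a_2,\ b_2;\\
\text{from bottom to top:}&\quad b_1,\ Z_1,\ b_2,\ a_1,\ Z_2,\ a_2.
\end{align*}
A horizontal line passing between $b_2$ and $a_1$ cuts $\bx(\{p,r\})=\bx(Z)$
into a lower box $B_1$ and an upper box~$B_2$. The set $\{a_i,b_i\}$ is a
$(\rho,I)$-guard of~$B_i$. Thus (T1)--(T3) hold, and
$|T|\le k+6\le2k+4=2|\rho|$.

Suppose that $T$ has a copy of $\rho$, and let $a$ and $b$ be its last two
points, in this order. The rest is a copy of $\iota$ that lies to the left of
$a$, below $a$ and above~$b$. We have $a\notin Z$, since $Z$ avoids
$\iota\oplus1$. So $(a,b)$ is a decreasing pair of added points, that is, one of
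\[
(a_1,b_1),\qquad(a_1,b_2),\qquad(a_2,b_2).
\]
The points to the left of $a$ whose height is between those of $b$ and $a$ form,
respectively, the set $Z_1$, the empty set, and the set $Z_2\cup\{a_1\}$, which
is a copy of $Z_2\ominus1$. By (c), none of these contains~$\iota$. Hence $T$
avoids $\rho$, and it is a trap.

\smallskip
\emph{The second kind.} Let $\rho=(21\oplus\lambda)\ominus1$ with
$\lambda=1\ominus(1\oplus\eps)$. Let $T$ consist of seven points and of two
copies $E_1$ and $E_2$ of $\eps$, ordered as follows:
\begin{align*}
\text{from left to right:}&\quad
p,\ r,\ s,\ z_1,\ E_1,\ b_1,\ z_2,\ E_2,\ b_2;\\
\text{from bottom to top:}&\quad
b_1,\ r,\ b_2,\ z_1,\ p,\ E_1,\ z_2,\ E_2,\ s.
\end{align*}
A horizontal line passing between $b_2$ and $z_1$ cuts $\bx(\{p,r\})$ into a
lower box $B_1$ and an upper box~$B_2$. The set $\{s,z_i,b_i\}\cup E_i$ is a
$(\rho,I)$-guard of $B_i$, and $\{p,r\}$ is itself a copy of~$I$. Thus
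(T1)--(T3) hold, and $|T|=2|\eps|+7\le2|\rho|$.

Suppose that $T$ has a copy of $\rho$. It consists of a copy $D$ of 21, a copy
$L$ of $\lambda$, and a last point~$b$. The set $L$ has two points to its left,
a point below it and a point to its right, so it includes none of $p$, $r$,
$b_1$ and~$b_2$. If $s\notin L$, then $L$ is a subset of
$\{z_1\}\cup E_1\cup\{z_2\}\cup E_2$, which is a copy of
$1\oplus\eps\oplus1\oplus\eps$. This is impossible, because $\lambda$ is not
sum-decomposable and has $|\eps|+2$ points, which is more than any of the four
summands has.

So $s\in L$, and this forces $D=\{p,r\}$. The point $b$ is below $r$, so
$b=b_1$. Now $L$ is above $p$ and to the left of $b_1$, whence
$L\subseteq\{s\}\cup E_1$. This set has only $|\eps|+1$ points, a contradiction.
Hence $T$ avoids $\rho$, and it is a trap.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-extend}]
We use induction on $|\sigma\setminus Q|$. There is nothing to prove if
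$\sigma\subseteq Q$. Otherwise, after applying a symmetry, we may assume that
some point of $\sigma$ is above~$Q$. The highest point $u$ of $\sigma$ then lies
outside $Q$, and in particular $u\notin I$. Let $u'$ be the second highest point
of $\sigma$, and put $\sigma'=\sigma\setminus\{u\}$. By induction, $(\sigma',I)$
has a trap $T'$ with $t+2|\sigma\setminus Q|-2$ points. Let $p$, $r$, $B_i$ and
$G_i$ be as in Definition~\ref{def-trap}. We will add one new point to each of
the two guards.

Fix $i\in\{1,2\}$. The points of $G_i$ and the box $B_i$ have disjoint
projections to the $x$-axis, and these projections are ordered as the points
of~$\sigma'/I$. The horizontal position of $u$ in $\sigma/I$ therefore
determines a nonempty open gap $J_i$ among these projections, possibly
unbounded. If a point $u_i$ has its $x$-coordinate in $J_i$ and lies above
$T'\cup B_1\cup B_2$, then $G_i\cup\{u_i\}$ is a $(\sigma,I)$-guard of~$B_i$.

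Choose $x$-coordinates for $u_1$ in $J_1$ and for $u_2$ in $J_2$, different from
each other and from those used in~$T'$. Then choose distinct heights above
$T'\cup B_1\cup B_2$ for the two points. Their vertical order is still free, and
we choose it so that
\begin{equation}\label{eq-top}
\text{$\{u_1,u_2\}$ is not order-isomorphic to $\{u,u'\}$.}
\end{equation}
The set $T=T'\cup\{u_1,u_2\}$ satisfies (T1)--(T3) for $(\sigma,I)$, with the
same $p$, $r$, $B_1$ and~$B_2$.

Suppose that $\sigma$ has an embedding into~$T$. Since $T'$ avoids $\sigma'$,
some point of $\sigma'$ is mapped to $u_1$ or~$u_2$. The points $u$ and $u'$ are
at least as high as this point, while $u_1$ and $u_2$ are the two highest points
of~$T$. So $\{u,u'\}$ is mapped onto $\{u_1,u_2\}$, contrary to~\eqref{eq-top}.
Thus $T$ is a trap for $(\sigma,I)$.
\end{proof}

This proves Theorem~\ref{thm-new}, and with it Theorem~\ref{thm-main}.

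For an example, take $\sigma=23514$, and let $I$ consist of its first two
points. The first four points of $\sigma$ form, with $I$, a pair of the first
kind, whose trap is the permutation 73625184 of Figure~\ref{fig-traps}.
Restoring the last point of $\sigma$ gives the trap
$\tau=8,3,7,2,6,1,10,4,9,5$.

\subsection{Random patterns and non-principal classes}\label{ssec-cons}

Albert, Atkinson and Klazar~\cite[Theorem 5]{aak} showed that the proportion of
simple permutations among the permutations of order $n$ is
$e^{-2}(1-4/n+O(n^{-2}))$. Together with Theorem~\ref{thm-main}, this answers
Problem~2 of~\cite{jv}.

\begin{corollary}
If $\sigma$ is a uniformly random permutation of order $n$, then $\Av(\sigma)$
is splittable with probability
\[
1-\frac1{e^2}+\frac{4}{e^2n}+O(n^{-2}).
\]
\end{corollary}

The bound on the order of $\tau$ also gives information about classes with
several forbidden patterns.

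\begin{corollary}\label{cor-basis}
Suppose that the basis of a class $C$ has an element $\sigma$ that is not
simple, not sum-decomposable and not skew-decomposable. If all the other basis
elements have order greater than $2|\sigma|$, then $C$ is splittable.
\end{corollary}
\begin{proof}
The permutation $\tau$ of Theorem~\ref{thm-new} avoids $\sigma$, and it is too
short to contain any other basis element. So $\tau\in C$. Since
$C\subseteq\Av(\sigma)$, the splitting of Theorem~\ref{thm-new} is a splitting
of $C$, and none of its parts includes~$C$.
\end{proof}

\subsection{The order of the avoided pattern}\label{ssec-lower}

One might hope for splittings whose parts avoid patterns shorter than $\sigma$,
as in the splitting $\{\Av(132),\Av(213)\}$ of $\Av(1324)$ from~\cite{cjs}. The
next proposition shows that they need not exist. In particular, for every
$n\ge5$, the bound $2n$ in Theorem~\ref{thm-new} is optimal up to a factor of
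two. The argument is a variant of the inflation argument used in~\cite{jv} to
prove unsplittability.

\begin{proposition}\label{pro-lower}
Let $\pi$ be a simple permutation of order $n-1\ge4$, and let $\sigma$ be
obtained by inflating one point $x$ of $\pi$ by 12. Then $\sigma$ satisfies the
assumptions of Theorem~\ref{thm-new}, and $\Av(\sigma)$ has no splitting
$\{\Av(\tau_1),\dotsc,\Av(\tau_K)\}$ in which every $\tau_i$ has order less
than~$n$.
\end{proposition}
\begin{proof}
Let $I$ be the pair of points that replaces~$x$. Contracting $I$ maps every
interval of $\sigma$ onto an interval of $\pi$, and hence onto one point or onto
all of~$\pi$. A proper interval other than $I$ would thus consist of all of
$\sigma$ except for one point of~$I$. That point would be in a corner of
$\sigma$, and $x$ would be in a corner of $\pi$, which is impossible for a
simple permutation of order at least four. So $I$ is the only proper interval
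of~$\sigma$. As $n\ge5$, it follows that $\sigma$ is neither sum-decomposable
nor skew-decomposable.

\begin{claim}\label{cla-inf}
Let $P$ be obtained from a permutation $\tau$ of order less than $n$ by
inflating its points by $\sigma$-avoiding permutations. If $P$ contains
$\sigma$, then $\tau=\pi$, and $x$ is inflated by a permutation with at least
two points.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cla-inf}]
The inflated points partition a copy of $\sigma$ into at most $n-1$ intervals,
none of which is the whole copy. The only such partition of $\sigma$ consists of
$I$ and $n-2$ singletons. Hence $\tau=\sigma/I=\pi$, and the copy of $I$ lies in
the permutation that replaces~$x$.
\end{proof}

Given $\tau_1,\dotsc,\tau_K$ of order less than $n$, call a coloring by
$1,\dotsc,K$ \emph{good} if, for each $i$, it has no copy of $\tau_i$ in
color~$i$. We show by induction on $K$ that some $\sigma$-avoiding permutation
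has no good coloring. For $K=1$, the permutation $\tau_1$ will do.

Let $K\ge2$. By induction, for each $j$ there is a $\sigma$-avoiding permutation
$P_j$ with no good coloring that omits the color~$j$. The permutation
$P'=P_1\oplus\dotsb\oplus P_K$ avoids $\sigma$, because $\sigma$ is not
sum-decomposable, and every good coloring of $P'$ uses all the colors.

If $\tau_j\neq\pi$ for some $j$, let $P$ be obtained by inflating every point of
$\tau_j$ by~$P'$. A good coloring of $P$ would use the color $j$ in every copy
of $P'$, and so it would have a copy of $\tau_j$ in color~$j$. If all the
$\tau_j$ are equal to $\pi$, let $P$ be obtained by inflating every point of
$\pi$ except $x$ by~$P'$. A good coloring of $P$ would use the color of $x$ in
every copy of $P'$, and so it would have a monochromatic copy of~$\pi$. In both
cases $P$ has no good coloring, and it avoids $\sigma$ by Claim~\ref{cla-inf}.
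\end{proof}

\section{Open problems and further directions}

The pattern $\tau$ in Theorem~\ref{thm-new} is explicit, but the number of parts
comes from Fact~\ref{fac-fo}, and we have made no attempt to estimate it. The
graphs of Proposition~\ref{pro-trap} have a simple geometric description, so a
direct coloring argument may give a reasonable bound.

\begin{problem}
Can the number of parts in Theorem~\ref{thm-new} be bounded by a polynomial
in~$n$, or at least by $2^{O(n)}$?
\end{problem}

A class is \emph{1-amalgamable} if any two of its members, each with a marked
point, embed into a third member so that the marked points coincide.
Unsplittable classes have this property~\cite{jv}. The converse is false in
general~\cite{jo}, and our splittings do not decide whether it holds for
principal classes.

\begin{problem}
Is there a non-simple permutation $\sigma$ of order at least four for which
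$\Av(\sigma)$ is 1-amalgamable?
\end{problem}

Finally, an unsplittable class with several basis elements can have long
non-simple basis elements, as the classes described in~\cite{aj} show.
Corollary~\ref{cor-basis} restricts such bases, but it does not characterize
them.

\begin{problem}
Is there an algorithm that decides, given a finite basis, whether the class it
defines is splittable?
\end{problem}

\end{document}
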